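# Symbolic coding for linear trajectories in lattice surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear trajectory on a translation surface glued from polygons is coded by the sequence of sides it crosses. For regular $2n$-gons, Smillie and Ulcigrai described the closure of the set of these cutting sequences by finitely many substitution rules. We prove that such a description exists for every lattice surface, and for no other translation surface. The converse makes no geometric assumption on the substitutions. On a lattice surface we also determine which words of the closure are actually cutting sequences. The equivalence carries over to billiards in rational polygons.

## 1. Introduction

In this paper we determine the translation surfaces whose cutting sequences can be generated by finitely many substitutions, and we characterize the cutting sequences of each of them. The problem is stated in §1.1.

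For the square one obtains the Sturmian sequences of Morse and Hedlund [MH], which Series [Se] treated by renormalization. Smillie and Ulcigrai [SU] characterized the closure of the set of cutting sequences for the regular octagon and for all regular $2n$-gons. Davis [Da] adapted their derivation to double odd polygons, and Davis, Pasquinelli and Ulcigrai [DPU] characterized the closure for Bouw–Möller surfaces. Johnson [Jo] described the cutting sequences of square-tiled surfaces as lifts of Sturmian sequences. Each of these works uses the particular polygons of one family of lattice surfaces. To our knowledge there was no characterization for a general lattice surface, and no result showing that the lattice property is needed.

A related question is to describe the codings of *all* interval exchanges with given combinatorics [FZ], or larger families of subshifts given by finite graphs of substitutions [GL]. A fixed surface gives only a one-parameter family of interval exchanges, and the difficulty is to recognize that family.

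Several of our tools are known. The flips we use are splittings of train tracks [PH], which appear for flat surfaces in [DU] and [BDGGS]. Coding directions by an ideal triangulation goes back to the Farey tessellation. The use of return words in the converse was suggested by Durand's characterization of substitutive sequences [Du].

We look at the torus in §1.2 and state the results in §2. Section 3 collects basic facts. Sections 4 and 5 treat lattice surfaces, §6 proves the converse, and §7 deals with billiards.

### 1.1 Cutting sequences: definitions and questions

Let $S$ be a connected surface obtained from finitely many simple plane polygons by gluing their sides in pairs by translations. The polygons need not be convex. Let $V\subset S$ be the set of vertices. All points of $V$ are treated as singular, even those of cone angle $2\pi$. We call $S$ a *lattice surface* if the derivatives of the orientation preserving affine automorphisms of $(S,V)$ form a lattice in $SL(2,\mathbb R)$.

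Let $\mathscr A$ be the set of *edges*, that is, of pairs of glued sides. A straight trajectory is *bi-infinite* if it never meets $V$. Its *cutting sequence* is the word in $\mathscr A^{\mathbb Z}$ that lists the edges it crosses, with any choice of origin. We write $CS$ for the set of cutting sequences and $\mathscr L$ for the language of their finite factors. Thus $\overline{CS}$ consists of the bi-infinite words whose factors all lie in $\mathscr L$.

We answer three questions.

- **Q1.** For which $S$ can $\overline{CS}$, or $\mathscr L$, be described by finitely many substitutions?
- **Q2.** For such $S$, which words of $\overline{CS}$ belong to $CS$?
- **Q3.** How is the direction recovered from the word?

### 1.2 Cutting sequences for the torus

Triangulate the square torus with edges $x_1,x_2,e$, where $e$ is the widest edge as seen from the direction of the flow. Every second letter of the coding is then $e$. Replace $e$ by the other diagonal $e'$. For suitable naming of $x_1$ and $x_2$, the old coding is recovered from the new one by
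$$x_1\mapsto x_1,\qquad x_2\mapsto e\,x_2\,e,\qquad e'\mapsto e .$$
If the widest edge is omitted from both codings, this becomes the Sturmian substitution $e'\mapsto x_1$, $x_2\mapsto x_1x_2$. The new triangulation is an affine image of the old one, so the process repeats with finitely many rules.

Now cut the unit square into two rectangles along the line $x=t$. The resulting surface has two marked points, and it is a lattice surface exactly when $t$ is rational. Flips can still be performed for irrational $t$. Theorem 2.4 shows that in this case no finite set of rules, geometric or not, generates the cutting sequences.

## 2. Definitions and main results

### 2.1 Generation systems

A *substitution* from $\mathscr B$ to $\mathscr A$ assigns to each letter of $\mathscr B$ a finite, possibly empty, word in $\mathscr A$. It acts on words by concatenation.

**Definition 2.1.** A *generation system* is a finite directed graph with a root $q_0$, together with the following data:

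- a finite alphabet $\mathscr A_q$ at each vertex, with $\mathscr A_{q_0}=\mathscr A$;
- for each arrow $\beta$ from $q$ to $q'$, a substitution $\sigma_\beta$ from $\mathscr A_{q'}$ to $\mathscr A_q$.

For a path $p=\alpha_1\cdots\alpha_k$ we put $\sigma_p=\sigma_{\alpha_1}\circ\dots\circ\sigma_{\alpha_k}$. Paths start at the root unless we say otherwise.

There are two natural ways of using such a system.

**Definition 2.2.** Suppose that each $q$ carries a *transition diagram*, a directed graph with vertex set $\mathscr A_q$. Its paths are called *admissible* words. Suppose that each $\sigma_\beta$ takes bi-infinite admissible words to bi-infinite admissible words. Let $\mathscr G(p)$ be the set of shifts of the words $\sigma_p(z)$, where $z$ is bi-infinite and admissible at the end of $p$. For an infinite path $\alpha$ put
$$\mathscr G(\alpha)=\bigcap_k\mathscr G(\alpha_1\cdots\alpha_k).$$
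The system *generates the set* $\bigcup_\alpha\mathscr G(\alpha)$.

**Definition 2.3.** Suppose instead that some letters at each vertex are declared to be *seeds*. The system *generates the language* of all factors of the words $\sigma_p(b)$, where $b$ is a seed at the end of $p$.

The generation operators of [SU] are substitutions on pairs of consecutive letters, so the characterization in [SU] has the form of Definition 2.2. Definition 2.3 is close to the $\mathcal S$-adic formulation in [DPU]. In formal language theory it describes the sets of factors of EDT0L languages [As].

### 2.2 Characterization of the closure

**Theorem 2.4.** *For any $S$ as in §1.1 the following are equivalent.*

1. *$S$ is a lattice surface.*
2. *Some generation system generates the set $\overline{CS}$.*
3. *Some generation system generates the language $\mathscr L$.*

The implication $(1)\Rightarrow(2)$ is proved in §5.1, and $(2)\Rightarrow(3)\Rightarrow(1)$ in §6.

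### 2.3 From sequences to trajectories

The system that we construct for a lattice surface has the following additional structure.

- Each vertex other than the root has two outgoing arrows, called *left* and *right*. Each infinite path $\alpha$ determines a direction $\theta(\alpha)$ through a Farey subdivision. We call $\alpha$ *terminating* if its arrows are eventually all left or eventually all right.
- Each $w\in\mathscr G(\alpha)$ has unique admissible *derived words* $w^{(0)}=w,w^{(1)},\dots$ and unique integers $i_k$ with the following property. The word $w^{(k-1)}$ is $\sigma_{\alpha_k}(w^{(k)})$, with its origin at the $i_k$-th letter of $\sigma_{\alpha_k}(w^{(k)}_0)$.
- For each arrow $\beta$ not leaving the root, and each letter $e$ at its initial vertex, the occurrences of $e$ in the words $\sigma_\beta(f)$ are linearly ordered. An occurrence is written $(f,i)$, where $i$ is its position.

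We say that $w$ is *extreme for $\alpha$* if the occurrence $(w^{(k)}_0,i_k)$ is first in its order for all large $k$, or is last for all large $k$.

**Theorem 2.5.** *Let $S$ be a lattice surface.*

*(a) A word $w$ is a cutting sequence if and only if one of the following holds:*

- *$w$ is periodic and lies in some $\mathscr G(\alpha)$;*
- *$w$ lies in $\mathscr G(\alpha)$ for a non-terminating $\alpha$, and is not extreme for $\alpha$.*

*In the second case $w$ codes a trajectory in direction $\theta(\alpha)$.*

*(b) If $w\in\mathscr G(\alpha)\cap\mathscr G(\alpha')$ and $\alpha_1=\alpha'_1$, then $\theta(\alpha)=\theta(\alpha')$. Hence $\alpha=\alpha'$ unless both paths are terminating.*

The proof is in §5.2. The condition on the first arrow in (b) cannot be dropped: already on the square, mirror image directions give the same words.

## 3. Basic facts on translation surfaces and their languages

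In this section $S$ is arbitrary.

### 3.1 Directions

A *direction* is a unit vector $\theta$. The *width* of a segment $\gamma$ is $|\gamma|_\theta=|\theta\wedge\operatorname{hol}(\gamma)|$, where $\operatorname{hol}(\gamma)$ is its displacement vector. We call $\theta$ *generic* if no saddle connection is parallel to it. Only countably many directions are not generic. We use four published results.

- **(K)** In a generic direction every half-infinite trajectory is dense [Ke].
- **(KMS)** The flow in almost every direction is uniquely ergodic [KMS].
- **(V)** The Veech group of a lattice surface is not cocompact. The non-generic directions are exactly those fixed by its parabolic elements, and in each of them the surface decomposes into cylinders of closed trajectories [Ve].
- **(Sm)** If the $SL(2,\mathbb R)$-orbit of $S$ is closed in its stratum, then $S$ is a lattice surface (Smillie; see [SW, Theorem 1.3]).

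If $V$ contains points of angle $2\pi$, (V) and (Sm) follow by passing to a finite cover that is ramified exactly at the points above $V$. The two Veech groups are commensurable [GJ], and the cover has a closed orbit when $S$ does.

A *sector* is a component of the set of directions parallel to no edge. Put $\omega(\theta)=(|e|_\theta)_{e\in\mathscr A}$. On each sector, $\omega$ is the restriction of an injective linear map. So $\omega$ takes its values in a finite union of planes, and each ray contains $\omega(\theta)$ for only finitely many $\theta$.

For generic $\theta$, let $\mathscr L_\theta$ be the set of factors of cutting sequences in direction $\theta$. Let $[u]$ be the vector that counts the letters of a word $u$. We call $\theta$ *regular* if it is generic and uniquely ergodic. In that case the ray through $[u]$ tends to the ray through $\omega(\theta)$ as $|u|\to\infty$ with $u\in\mathscr L_\theta$.

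### 3.2 Corridors and complexity

Fix a triangulation $T_0$ of the polygons by diagonals. Within a sector, each edge is always crossed from the same side. The dual graph of a triangulated polygon is a tree, so a word of $\mathscr L$ and a sector in which it is read determine a sequence of triangles. We develop these triangles in the plane and call the result the *corridor* of the word. A line runs through the corridor exactly when it has the left endpoints of all the crossed sides strictly on its left, and the right endpoints strictly on its right.

Let $2\pi\kappa$ be the total cone angle at $V$, and put $\mathcal N(m)=|\mathscr A|+\kappa(m-1)$.

**Lemma 3.1.**

*(a) The directions of a sector in which a word $u$ can be read form an open arc. For each of them, the starting points on the first edge form an open interval. In particular $\mathscr L$ is the union of the $\mathscr L_\theta$ over generic $\theta$.*

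*(b) Each $\mathscr L_\theta$ contains exactly $\mathcal N(m)$ words of length $m$.*

*(c) A word $z\in\mathscr L$ has at most $\mathcal N(m)$ factors of length $m$. If they include all the words of length $m$ of $\mathscr L_\theta$, then $z$ has no other factor of that length.*

*Proof.* Part (a) follows from the description of the lines in a corridor.

For (b), there are $\kappa$ rays in direction $\theta$ that end at $V$. Remove from the open edges the last $m-1$ crossing points of each ray. These points are distinct because $\theta$ is generic, so $\mathcal N(m)$ intervals remain. The word of length $m$ is constant on each interval, and by (a) different intervals give different words.

Part (c) follows from (a) and (b). ∎

### 3.3 Recurrence

Convergence $S_n\to S_\infty$ in a stratum means the following. A triangulation of $S_\infty$ by saddle connections is, for large $n$, also realized on $S_n$, and the edge vectors converge.

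**Lemma 3.2.** *Let $S_n\to S_\infty$, and let $\varphi$ be generic on $S_\infty$. The following hold for all large $n$ and all directions $\psi$ within angle $1/n$ of $\varphi$.*

*(a) Given $\ell$, there is $\delta>0$ such that every saddle connection on $S_n$ of length at most $\ell$ has $\psi$-width at least $\delta$.*

*(b) Given $\delta>0$, there is $\ell$ such that every segment on $S_n$ of length $\ell$ and direction $\psi$ meets every disc of radius $\delta$.*

*Proof.* The triangulation gives piecewise affine homeomorphisms $S_n\to S_\infty$ whose derivatives tend to the identity. Suppose that a statement fails. By the Arzelà–Ascoli theorem, a sequence of offending segments converges to a path on $S_\infty$ with constant velocity $\pm\varphi$ away from the vertices.

In case (a), this path has positive length and joins vertices. It therefore contains a saddle connection parallel to $\varphi$, which is impossible.

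In case (b), it is infinite and misses a disc. It meets the vertices at most once, so it contains a half-infinite trajectory. This contradicts (K). ∎

Taking $S_n=S$ shows that each $\mathscr L_\theta$ is *uniformly recurrent*: each of its words occurs in all its sufficiently long words. By Lemma 3.1(b) it is not the language of a periodic word.

**Lemma 3.3.** *With countably many exceptions, the language of a uniformly recurrent word $x\in\overline{CS}$ equals $\mathscr L_\theta$ for a generic $\theta$. If it does, and $x$ has uniform letter frequencies, then these are proportional to $\omega(\theta)$.*

*Proof.* Longer and longer central factors of $x$ lie in languages $\mathscr L_{\theta_k}$. We may assume that $\theta_k\to\theta$, from one side if $\theta$ is not generic.

Suppose that $\theta$ is generic. By Lemma 3.1, for each $m$ and large $k$ the languages $\mathscr L_{\theta_k}$ and $\mathscr L_\theta$ have the same words of length $m$. So the language of $x$ is contained in $\mathscr L_\theta$, and equals it by uniform recurrence.

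Suppose that $\theta$ is not generic. By Lemma 3.1(a), the words of length $m$ are the same for all generic directions close enough to $\theta$ on the given side. So the language of $x$ lies in one of countably many languages, each with $\mathcal N(m)$ words of length $m$. Distinct uniformly recurrent languages have no long word in common, and an aperiodic one has more than $m$ words of length $m$ [MH]. Each of our countably many languages therefore contains at most $\kappa$ aperiodic ones. There are only countably many periodic words.

The last assertion holds because the first return map to the edges preserves width. ∎

**Lemma 3.4.** *A periodic word in $\overline{CS}$ is a cutting sequence.*

*Proof.* Arbitrarily long factors are read in directions $\theta_k$ of one sector. The corresponding infinite corridor is invariant under translation by a vector $h\neq0$, and $\theta_k\to h/|h|$.

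Let $P$ be a left endpoint and $Q$ a right endpoint. For each fixed $j\in\mathbb Z$ and large $k$ we have $\theta_k\wedge(P-Q+jh)>0$. Hence $h\wedge(P-Q)\ge0$. If equality held, the vectors $P-Q+jh$ would include both positive and negative multiples of $h$, which is impossible.

There are finitely many endpoints modulo $h$. So some line parallel to $h$ strictly separates the left endpoints from the right ones, and this line reads the word. ∎

## 4. Derivation and the renormalization scheme

### 4.1 Flips

Let $I$ be a closed arc of directions of length less than $\pi$, with interior $I^\circ\neq\emptyset$. All triangulations are by saddle connections and have vertex set $V$. A triangulation $T$ is *transverse to $I$* if none of its edges is parallel to a direction of $I^\circ$.

For such $T$ and $\theta\in I^\circ$, each edge has a triangle behind it and a triangle ahead of it. Each triangle has one *large* side, whose width is the sum of the widths of the two *small* sides. The triangle is *merging* if the flow enters through the small sides, and *splitting* if it leaves through them. None of this depends on $\theta\in I^\circ$. The transition diagram of $(T,I)$ has an arrow $x\to y$ whenever $x$ is an entering side and $y$ a leaving side of one triangle.

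An edge is *wide* if it is large in both its triangles. An edge of maximal width is wide.

Let $e$ be wide. The triangle behind $e$ has small sides $x_1,x_2$, listed from left to right, which meet at $R^-$. The triangle ahead has small sides $y_1,y_2$, which meet at $R^+$. The two triangles form a strictly convex quadrilateral, whose other diagonal is $e'=R^-R^+$. The *flip* replaces $e$ by $e'$. It is *allowed on $I$* if the new triangulation $T'$ is transverse to $I$.

Suppose that the flip is allowed, and that $R^+$ lies to the left of $R^-$ as seen along the flow. The other case is the mirror image. Define a substitution by
$$\sigma(e')=e,\qquad \sigma(y_1)=e\,y_1,\qquad \sigma(x_2)=x_2\,e,$$
with $\sigma(x_2)=e\,x_2\,e$ if $x_2=y_1$. All other letters are fixed.

**Lemma 4.1.**

*(a) The substitution $\sigma$ takes bi-infinite admissible words of $T'$ to those of $T$. It is inverted by the following local rule, called* derivation: *rename $e$ as $e'$ in each factor $x_1ey_2$, and delete every other $e$.*

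*(b) For a bi-infinite trajectory with direction $\theta\in I^\circ$, $\sigma$ takes its coding by $T'$ to its coding by $T$.*

*(c) Two points cut the open edge $e$ into three intervals. From left to right, these slide along the flow onto the open edges $y_1$, $e'$, $x_2$ without meeting $V$.*

*Proof.* In $T'$ the triangle with sides $x_1,y_1,e'$ is splitting, and the triangle with sides $e',x_2,y_2$ is merging. So there are three admissible passages through the quadrilateral. Every $y_1$ is preceded by $x_1$, and every $x_2$ is followed by $y_2$. The substitution therefore acts on the passages by
$$x_1y_1\mapsto x_1ey_1,\qquad x_1e'y_2\mapsto x_1ey_2,\qquad x_2y_2\mapsto x_2ey_2. \tag{4.1}$$
This gives (a). The lines in direction $\theta$ through $R^+$ and $R^-$ cut the quadrilateral into three bands. From left to right, they carry the three passages in (4.1). This gives (b) and (c). ∎

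We call $T$ *reduced on $I$* if it is transverse to $I$ and admits no allowed flip.

**Lemma 4.2.** *Every sequence of flips allowed on $I$ is finite. If $S$ decomposes into cylinders in both endpoint directions $\theta_\pm$ of $I$, then only finitely many triangulations are reduced on $I$.*

*Proof.* Use the norm $\|e\|=|e|_{\theta_-}+|e|_{\theta_+}$. For edges of a transverse triangulation it equals $|(\theta_-+\theta_+)\wedge\operatorname{hol}(e)|$, a fixed multiple of a width. So an allowed flip replaces an edge by a strictly shorter one. There are finitely many saddle connections of bounded norm, and the first claim follows.

Let $T$ be reduced, and let $e$ be an edge of maximal norm. It is wide and its flip is not allowed. Hence $\operatorname{hol}(e')=\pm(s\theta_-+t\theta_+)$ with $s,t>0$.

Let $\eta$ be the least height of a cylinder in the directions $\theta_\pm$. The saddle connection $e'$ crosses a cylinder in each of these directions, so $s,t\ge\eta$. Computing the area of the quadrilateral gives
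$$2\operatorname{Area}(S)\ \ge\ |\operatorname{hol}(e)\wedge\operatorname{hol}(e')|\ =\ s|e|_{\theta_-}+t|e|_{\theta_+}\ \ge\ \eta\|e\|.$$
So all edges of $T$ have bounded norm. ∎

### 4.2 Farey arcs

In the rest of §4 and in §5, $S$ is a lattice surface. By Selberg's lemma, the orientation preserving affine group has a finite index subgroup $G$ whose image $\Gamma$ in $PSL(2,\mathbb R)$ is torsion free. By (V), the surface $\mathbb H/\Gamma$ has finite area and has cusps, so it has an ideal triangulation. Lift this to $\mathbb H$ and identify $\partial\mathbb H$ with $\mathbb{RP}^1$. The vertices are then exactly the non-generic directions.

Each edge bounds two closed arcs of $\mathbb{RP}^1$, and each of these lifts to two arcs of directions. We call the lifts *Farey arcs*. The ideal triangle on the side of the arc divides it into a left and a right *half*, which are again Farey arcs. There are finitely many $G$-orbits of Farey arcs.

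Let $I_1\supset I_2\supset\cdots$ be Farey arcs, each a half of the previous one. Their edges follow a ray in the dual tree, which eventually leaves any given triangle behind. Hence:

**(F)** Each non-generic direction lies outside $I_k^\circ$ for large $k$.

Non-generic directions are dense, so the arcs shrink to a point.

Finally, take a finite connected union of ideal triangles whose vertices include the directions of all edges of $T_0$. Its sides cut the circle of directions into finitely many Farey arcs, called *initial arcs*. The triangulation $T_0$ is transverse to each of them.

### 4.3 The generation system

By Lemma 4.2 there are finitely many $G$-orbits of pairs $(T,I)$ with $I$ a Farey arc and $T$ reduced on $I$. Choose one pair in each orbit. These pairs are the vertices other than the root. The alphabet at $(T,I)$ is the set of edges of $T$, with the transition diagram of §4.1. At the root all words are admissible.

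Given a vertex $(T,I)$ and a half $I'$ of $I$, choose a maximal sequence of flips allowed on $I'$. It leads from $T$ to a triangulation $T'$ reduced on $I'$. Choose an element of $G$ that takes some vertex to $(T',I')$, and draw an arrow from $(T,I)$ to that vertex. Its substitution is the composition of the substitutions of the flips, with the edges relabelled by the chosen element. By Lemma 4.1(c), the occurrences of a letter $e$ correspond to subintervals of the edge $e$. We order them from left to right.

For each initial arc, draw an arrow from the root in the same way, starting from $T_0$. Its substitution also erases the diagonals of the polygons. Since the dual graph of each polygon is a tree, an admissible word of $T_0$ has bounded runs of diagonals and is determined by the letters that remain.

Composing the chosen elements of $G$ along an infinite path $\alpha$ gives nested Farey arcs $I_1\supset I_2\supset\cdots$ and triangulations $T_1,T_2,\dots$ of $S$. Here $T_k$ is reduced on $I_k$, and is obtained from $T_{k-1}$ by flips allowed on $I_k$. Every sequence of successive halves of an initial arc arises from exactly one path.

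Let $\theta(\alpha)$ be the common point of the $I_k$. By (F), it is generic exactly when $\alpha$ is non-terminating. By Lemma 4.1, each $w\in\mathscr G(\alpha)$ has unique derived words. This is the structure announced in §2.3.

It is convenient to perform the flips along $\alpha$ one at a time. We write $T^0=T_0,T^1,T^2,\dots$ for the resulting triangulations. For $w\in\mathscr G(\alpha)$ we write $w^0,w^1,\dots$ for the corresponding admissible words. Thus $w^0$ is $w$ with the diagonals restored.

**Lemma 4.3.** *A wide edge of $T^j$ is flipped at some later step. In particular there are infinitely many flips.*

*Proof.* The other sides of its two triangles are small in those triangles, so they cannot be flipped before it. If the edge were never flipped, its quadrilateral would persist in every later $T_k$. By (F) its flip is allowed on $I_k$ for large $k$. This contradicts the fact that $T_k$ is reduced. ∎

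## 5. Generation and characterization of cutting sequences

### 5.1 The closure

**Lemma 5.1.** *Let $w\in\mathscr G(\alpha)$, and let $u$ be a finite factor of $w^0$. For all large $k$ and every generic $\theta\in I_k$, the word $u$ occurs in the coding by $T_0$ of a bi-infinite trajectory in direction $\theta$.*

*Proof.* Say that a finite admissible word $v$ of $T^j$ *forces* $u$ if every bi-infinite admissible word containing $v$ has an image at level $0$ that contains $u$. It suffices to find $j$ and a single edge of $T^j$ that forces $u$. Indeed, Lemma 4.1(b) then shows that any bi-infinite trajectory crossing this edge, with direction in $I_k^\circ$ for large $k$, reads $u$.

The *type* of $v$ is the word in $\mathsf m$ (merging) and $\mathsf s$ (splitting) that records the triangles between its consecutive letters. Let $\iota(v)$ be the number of pairs of positions in the type with an $\mathsf m$ before an $\mathsf s$.

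If the type begins with $\mathsf s$, the second letter of $v$ determines the first, and we may delete the first. If the type ends with $\mathsf m$, we may likewise delete the last letter. This *trimming* changes neither $\iota$ nor the property of forcing $u$. A fully trimmed word is either a single letter or has type $\mathsf m\cdots\mathsf s$.

We construct trimmed factors $v_j$ of $w^j$ that force $u$, starting from the trimmed form of $u$. Suppose that $v_j$ is not a single letter, and that the next flip is at $e$. The first and last letters of $v_j$ are not wide, so each $e$ in $v_j$ lies inside one of the passages on the right of (4.1). Derive these passages and trim. The result $v_{j+1}$ is a factor of $w^{j+1}$ that forces $u$.

In the type, each occurrence of $e$ accounts for a factor $\mathsf{ms}$, which is replaced by $\mathsf s$, $\mathsf{sm}$ or $\mathsf m$. So $\iota$ strictly decreases if $e$ occurs in $v_j$. Otherwise the word and its type are unchanged.

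A type $\mathsf m\cdots\mathsf s$ contains the factor $\mathsf{ms}$, so $v_j$ contains a wide edge. By Lemma 4.3 this edge is eventually flipped. Since $\iota$ cannot decrease forever, some $v_j$ is a single letter. ∎

*Proof of Theorem 2.4, $(1)\Rightarrow(2)$.* Lemma 5.1 gives $\mathscr G(\alpha)\subset\overline{CS}$.

Conversely, for each $k$ the finite union $\bigcup_{|p|=k}\mathscr G(p)$ is closed. By Lemma 4.1(b) it contains all cutting sequences in generic directions. These are dense in $\overline{CS}$ by Lemma 3.1(a). So each $w\in\overline{CS}$ lies in $\mathscr G(p)$ for paths $p$ of every length. Since $\mathscr G(p\beta)\subset\mathscr G(p)$, König's lemma gives an infinite path $\alpha$ with $w\in\mathscr G(\alpha)$. ∎

### 5.2 The cutting sequences

*Proof of Theorem 2.5(b).* By Lemma 5.1, every factor of $w$ is read in directions arbitrarily close to $\theta(\alpha)$, and in directions arbitrarily close to $\theta(\alpha')$. All these directions lie in one sector. Two lines through the same long corridor are nearly parallel, so $\theta(\alpha)=\theta(\alpha')$. If $\alpha\ne\alpha'$, this direction is the common endpoint of two halves, and both paths are terminating. ∎

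*Proof of Theorem 2.5(a).* Periodic words are dealt with by §5.1 and Lemma 3.4. By (V), a trajectory in a non-generic direction is periodic. A generic direction is $\theta(\alpha)$ for a non-terminating $\alpha$, and its cutting sequences lie in $\mathscr G(\alpha)$.

So fix a non-terminating $\alpha$, put $\theta=\theta(\alpha)$, and let $w\in\mathscr G(\alpha)$. We must show that $w^0$ codes a trajectory in direction $\theta$ if and only if $w$ is not extreme.

Let $\sigma^j$ be the composed substitution from $T^j$ to $T_0$. Apply Lemma 4.1(c) repeatedly. Finitely many points divide the edges of $T_0$ into open intervals $J(f,i)$, one for each position $i$ in each word $\sigma^j(f)$. The interval $J(f,i)$ slides along the flow onto the open edge $f$ without meeting $V$. A bi-infinite trajectory that crosses $f$ meets $J(f,1),J(f,2),\dots$ at consecutive crossings.

*Step 1: the largest width of an edge of $T^j$ tends to $0$.* The sum $\sum_f|\sigma^j(f)|$ increases with each flip. So the longest word $\sigma^j(f)$ has length $h_j\to\infty$. Its $h_j$ intervals are disjoint, so $|f|_\theta=O(1/h_j)$. By Lemma 3.2(b), for any $\delta>0$ and large $j$ they meet every subinterval of width $\delta$ of an edge of $T_0$. The intervals of any other edge $f'$ are disjoint from them, so $|f'|_\theta<\delta$.

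In particular, every edge is eventually flipped.

The origins of the words $w^j$ select nested intervals $J^0\supset J^1\supset\cdots$ of the edge $w^0_0$, and $J^j$ slides onto the edge $w^j_0$. The word $w$ is extreme exactly when the left endpoints, or the right endpoints, of the $J^j$ are eventually constant. By Step 1 this happens exactly when $\bigcap_jJ^j$ is empty. If $w^0$ codes a trajectory in direction $\theta$, its crossing at the origin lies in every $J^j$. So $w$ is not extreme.

Conversely, suppose that $\bigcap_jJ^j=\{x\}$. Let $x^j$ be the point of the edge $w^j_0$ to which $x$ slides.

*Step 2: the trajectory of $x$ is bi-infinite.* Suppose that it reaches $V$ in forward time; the other case is symmetric. Let $n_j\geq1$ be the number of crossings with $T^j$ from $x^j$ to that vertex, including $x^j$.

In a flip, each crossing of $e$ is replaced by at most one crossing. This includes the case $x^j\in e$, in which the base point moves to $y_1$, $e'$ or $x_2$. So $n_{j+1}\le n_j$.

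The last edge crossed is the large side of the last triangle. It remains the last edge crossed until it is flipped, which eventually happens. At that flip the trajectory ends at $R^+$, so the last crossing is one of the two division points in Lemma 4.1(c). It is not $x^j$, because $x\in J^{j+1}$. This crossing is therefore lost, and $n_{j+1}<n_j$. Thus $n_j$ decreases infinitely often, a contradiction.

*Step 3: this trajectory is coded by $w^0$.* By Lemma 5.1 there are points $z_m$ of the edge $w^0_0$ whose trajectories in direction $\theta$ are bi-infinite and have codings that agree with $w^0$ on $[-m,m]$. Derivation is a local rule, so $z_m\in J^j$ for each fixed $j$ and large $m$. Hence $z_m\to x$. The coding is continuous at $x$ by Step 2, so the coding of $x$ is $w^0$. ∎

## 6. Finite generation implies the lattice property

Now $S$ is arbitrary again. The idea of the converse is as follows. If the orbit of $S$ is not closed, then $S$ shows infinitely many different affine shapes when it is viewed at different scales. We prove that a generation system can account for only finitely many.

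### 6.1 From sequences to languages

*Proof of Theorem 2.4, $(2)\Rightarrow(3)$.* Declare a letter at $q$ to be a seed if it occurs in a word of $\mathscr G(\alpha')$ for some infinite path $\alpha'$ starting at $q$. Then $\sigma_p(b)\in\mathscr L$ for every seed $b$ at the end of $p$. It remains to generate each $\mathscr L_\theta$.

Let $x\in\mathscr G(\alpha)$ be a cutting sequence in the generic direction $\theta$, and put $p_k=\alpha_1\cdots\alpha_k$. By compactness there are admissible words $y_0=x,y_1,y_2,\dots$ such that $y_{k-1}$ is a shift of $\sigma_{\alpha_k}(y_k)$. All their letters are seeds. If the lengths $|\sigma_{p_k}(b)|$, for $b$ in $y_k$, are unbounded, then uniform recurrence shows that all of $\mathscr L_\theta$ is generated.

Suppose that these lengths are bounded. Let $X_k$ be the set of shifts of the words $\sigma_{p_k}(z)$, where $z$ is admissible and uses only letters of $y_k$. The sets $X_k$ decrease, and there are finitely many possibilities for them. So for some $k$ we have $X_k\subset\mathscr G(\alpha)\subset\overline{CS}$.

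Cut a forward tail of $y_k$ at the occurrences of a letter that occurs infinitely often in it. The resulting pieces can be concatenated admissibly in any order. Their images under $\sigma_{p_k}$ do not all commute, since $x$ has no periodic tail. Choose two images with $u_1u_2\ne u_2u_1$.

Every concatenation of the blocks $u_1u_2$ and $u_2u_1$ lies in $\mathscr L$. So for each $N$, some word of $\mathscr L$ has $2^N$ different factors of length $N|u_1u_2|$. This contradicts Lemma 3.1(c). ∎

### 6.2 Cutting at a prescribed scale

From now on, suppose that a generation system generates $\mathscr L$.

We may assume that no substitution erases a letter. To arrange this, replace each vertex $q$ by the pairs $(q,Y)$, where $Y$ is the set of letters erased by $\sigma_p$ for a path $p$ ending at $q$. The set $Y$ for $p\beta$ is determined by the set for $p$ and by $\beta$. Now delete the letters of $Y$ from the alphabet at $(q,Y)$ and from all images.

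Let $C\ge2$ bound the lengths $|\sigma_\beta(b)|$. Let $W_q$ be the set of factors of the words $\sigma_{p'}(b)$, where $p'$ starts at $q$ and $b$ is a seed at its end. The property that we exploit is
$$\sigma_p(W_q)\subset\mathscr L\quad\text{for every path $p$ from the root to $q$.} \tag{6.1}$$

**Lemma 6.1.** *Let $L\ge2$ be an integer. For all but finitely many regular directions $\theta$, there are a path $p$ ending at a vertex $q$ and a uniformly recurrent bi-infinite word $y$ with these properties:*

- *all factors of $y$ lie in $W_q$;*
- *all factors of $\sigma_p(y)$ lie in $\mathscr L_\theta$;*
- *$L\le\max|\sigma_p(b)|<CL$, where the maximum is over the letters of $y$.*

*Proof.* *Step 1: exceptional directions.* A *datum* consists of a vertex $q$, a letter $a\in\mathscr A_q$, a subset $B\subset\mathscr A_q$, and a substitution $\sigma$ from $B$ to $\mathscr A$ whose images have length less than $L$. There are finitely many data.

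A *$t$-witness* for $\theta$ and a datum is a pair $(p,v)$ such that:

- $p$ ends at $q$, and $\sigma_p$ agrees with $\sigma$ on $B$;
- $v\in W_q$ contains $a$ and contains a word $z$ in the letters of $B$;
- each of $\sigma_p(a)$ and $\sigma(z)$ has a factor of length $t$ in $\mathscr L_\theta$.

Call $\theta$ *exceptional* for the datum if it has $t$-witnesses for all $t$.

Let $\theta,\theta'$ be regular and exceptional for the same datum, with $t$-witnesses $(p,v)$ and $(p',v')$. By (6.1), $\sigma_p(v')$ lies in $\mathscr L$. It has a factor of length $t$ from $\mathscr L_\theta$ and another from $\mathscr L_{\theta'}$. Let $t\to\infty$. Uniform recurrence and Lemma 3.1(c) give $\mathscr L_\theta=\mathscr L_{\theta'}$, so $\omega(\theta)$ and $\omega(\theta')$ are proportional. Hence only finitely many regular directions are exceptional.

Fix a regular $\theta$ that is exceptional for no datum. Choose $t$ so that $\theta$ has no $t$-witness for any datum.

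*Step 2: a level with many long letters.* Take a very long $u\in\mathscr L_\theta$. It occurs in $\sigma_{\alpha_1\cdots\alpha_k}(b)$ for some seed $b$. For $0\le j\le k$, the letters of $\sigma_{\alpha_{j+1}\cdots\alpha_k}(b)$ divide this word into *blocks of level $j$*. A block of level $j+1$ is a union of at most $C$ blocks of level $j$. Call a block *short* if its length is less than $L$.

Let $j$ be the last level at which some run of consecutive short blocks covers at least $t$ letters of $u$. Level $0$ has such a run and level $k$ does not, so $0\le j<k$. There is no $t$-witness, so every block of level $j$ covers fewer than $t$ letters of $u$. Therefore, at level $j+1$, every block covers fewer than $Ct$ letters of $u$, and every run of short blocks covers fewer than $t$.

The blocks of level $j+1$ that lie inside $u$ give a path $p$, ending at some $q$, and a word $v\in W_q$. They have the following properties:

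- $\sigma_p(v)\in\mathscr L_\theta$, and $|\sigma_p(v)|\ge|u|-2Ct$;
- each letter of $v$ has an image of length less than $Ct$;
- among any $t$ consecutive letters of $v$, one has an image of length at least $L$.

Let $|u|\to\infty$. Along a subsequence, the vertex $q$, the set of letters of $v$, and the restriction of $\sigma_p$ to this set are constant. Fix one path $p$ that realizes this restriction. By compactness there is a uniformly recurrent bi-infinite word $y$ whose factors all occur in the words $v$. It has the first two properties in the statement, and one of its letters has an image of length at least $L$.

*Step 3: adjusting the level.* Write this path as $\beta_1\cdots\beta_l$, and put $y_i=\sigma_{\beta_{i+1}\cdots\beta_l}(y)$. Each pair $(\beta_1\cdots\beta_i,\,y_i)$ has the first two properties. Let $m_i$ be the largest length of the image of a letter of $y_i$. Then $m_0=1$, $m_{i+1}\le Cm_i$ and $m_l\ge L$. Take the first $i$ with $m_i\ge L$. ∎

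### 6.3 Return words on the renormalized surfaces

Suppose that $S_n=g_nS\to S_\infty$ with $g_n\in SL(2,\mathbb R)$. By (Sm), it suffices to show that $S_\infty$ lies in the orbit of $S$. This is clear if $(g_n)$ has a bounded subsequence. Otherwise, after passing to a subsequence and rotating, we may assume that
$$g_n=\operatorname{diag}(L_n,L_n^{-1})\,\rho_n,$$
where the $\rho_n$ are rotations and $L_n\to\infty$.

Fix a triangulation of $S_\infty$, with oriented edge set $E$. It is realized on $S_n$, and so gives a triangulation $\Delta_n$ of $S$. Let $\Pi_n\subset\mathbb R^E$ be the plane spanned by the horizontal and the vertical coordinates of its edge vectors on $S_n$. Our aim is to show that $\Pi_n$ is constant along a subsequence.

Choose a direction $\varphi$ that is generic on $S_\infty$ and makes an angle less than $\pi/4$ with the vertical. Let $\Theta_n$ be the arc of directions $\theta$ on $S$ for which $g_n\theta$ is within angle $1/n$ of $\varphi$.

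On $S_n$ the polygon edges have vertical extent $O(1/L_n)$ and length bounded below, so their slopes tend to $0$. Hence $\Theta_n$ lies in a sector. Passing to a subsequence, we may take this sector to be fixed.

Orient each edge $e\in\mathscr A$ so that $\theta\wedge\operatorname{hol}(e)>0$ on this sector. Let $Z\subset\mathbb R^{\mathscr A}$ be the space of cocycles of the polygon decomposition, so that $Z=H^1(S,V;\mathbb R)$. Evaluation on the edges of $\Delta_n$ gives an isomorphism $\Lambda_n$ from $Z$ onto the space of cocycles in $\mathbb R^E$. This target does not depend on $n$. The map $\Lambda_n$ has three properties.

- It preserves integer vectors.
- It takes the algebraic intersection numbers of a closed curve in $S\setminus V$ with the polygon edges to its intersection numbers with the edges of $\Delta_n$.
- For $\theta\in\Theta_n$ we have $\omega(\theta)\in Z$ and $\Lambda_n\omega(\theta)=(\theta\wedge\operatorname{hol}(e))_{e\in\Delta_n}$. Two different directions of $\Theta_n$ therefore give a basis of $\Pi_n$.

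**Lemma 6.2.** *There are constants $K,K'$ such that the following holds for large $n$ and every generic $\theta\in\Theta_n$. Let $u\in\mathscr L_\theta$ with $|u|\ge KL_n$. Let $v$ be a word that begins with $u$ and satisfies $vu\in\mathscr L$. Then $[v]\in Z$ and*
$$\|\Lambda_n[v]\|\le K'|v|/L_n .$$

*Proof.* All lengths and widths are measured on $S_n$, and all bounds are uniform in $n$ and $\theta$. A segment of length $\ell$ in direction $g_n\theta$ comes from a segment of $S$ of length between $\ell L_n/2$ and $\ell L_n$. So the number of polygon edges that it crosses lies between $\ell L_n/c-c$ and $c\ell L_n+c$, for a constant $c$.

By Lemma 3.1(a), the segments that read a given word of $\mathscr L_\theta$ fill an immersed trapezoid with no vertex in its interior. We call it the *strip* of the word. Its two ends lie on polygon edges, and so have vertical extent $O(1/L_n)$.

Let $D$ bound the diameters of the $S_n$. An immersed disc without vertices has radius at most $D$. Put $m=\lceil AL_n\rceil$, with the constant $A$ so large that words of length at least $m$ have strips of height at least $10D$. Such strips have width at most $10D$. Consequently:

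**(∗)** Two points of an edge from which the same word of length $m$ is read in direction $\theta$ are joined by a subsegment of that edge of bounded length.

The strip of a word of length $2m$ has bounded diameter. Each of its two parallel sides contains a vertex, namely an extreme left or right endpoint of the corridor. The segment joining these two vertices is a saddle connection of bounded length, and its width is that of the strip. By Lemma 3.2(a) this width is bounded below. So the strip contains a disc of radius bounded below.

By Lemma 3.2(b), every long enough segment passes through this disc. Hence there is $K$, with $KL_n\ge2m$, such that $u$ contains all words of length $2m$ of $\mathscr L_\theta$. By Lemma 3.1(c), **all factors of $vu$ of length $2m$ lie in $\mathscr L_\theta$.**

Write $v=v_1\cdots v_s$ with $1\le|v_i|\le m$ and $s\le2|v|/m$. The word formed by $v_i$ and the next $m$ letters of $vu$ lies in $\mathscr L_\theta$. Read it along a segment in direction $\theta$. Let $\gamma_i$ be the part of this segment from its first crossing to the crossing of the first edge after $v_i$.

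The same word of length $m$ is read from the end of $\gamma_i$ and from the beginning of $\gamma_{i+1}$. This is also true of $\gamma_s$ and $\gamma_1$, because $v$ begins with $u$. By (∗), the $\gamma_i$ can be joined into a closed curve in $S\setminus V$ that consists of $2s$ segments of bounded length.

The intersection numbers of this curve with the polygon edges form the vector $[v]$. The triangles of $\Delta_n$ converge on $S_n$, so each of the $2s$ segments crosses a bounded number of their edges. Hence $\|\Lambda_n[v]\|=O(s)$. ∎

### 6.4 The orbit is closed

*Proof of Theorem 2.4, $(3)\Rightarrow(1)$.* By (KMS), the arc $\Theta_n$ contains uncountably many regular directions. Apply Lemma 6.1 to them with $L=\lceil KL_n\rceil$. There are countably many finite paths. So there is an uncountable set $\Theta_n'\subset\Theta_n$ on which the following are constant:

- the path $p_n$, and its endpoint $q$;
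- the set $B$ of letters of the word $y=y_{n,\theta}$;
- a letter $a\in B$ whose image is longest.

Passing to a subsequence, we may assume that $q$, $B$ and $a$ do not depend on $n$.

Let $\mathcal R$ be the set of words $r$ in the letters of $B$ that begin with $a$ and satisfy $ra\in W_q$. Let $U\subset\mathbb R^B$ be the span of the vectors $[r]$, $r\in\mathcal R$. Fix $r_1,\dots,r_d\in\mathcal R$ such that the $[r_i]$ form a basis of $U$. None of this depends on $n$. Let $M_n$ be the linear map with $M_n[r]=[\sigma_{p_n}(r)]$.

By (6.1), Lemma 6.2 applies to $u=\sigma_{p_n}(a)$ and $v=\sigma_{p_n}(r_i)$. Since $|v|\le C\lceil KL_n\rceil|r_i|$, the integer vectors $\Lambda_nM_n[r_i]$ are bounded independently of $n$. Pass to a subsequence on which they are constant. Fix one index $n_0$ of this subsequence. For every $n$ in the subsequence we then have
$$M_{n_0}=\Lambda_{n_0}^{-1}\Lambda_nM_n\quad\text{on }U. \tag{6.2}$$

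Fix such an $n$, and let $\theta\in\Theta_n'$. We apply to $y_{n,\theta}$ the substitution that belongs to the other index:
$$x_\theta=\sigma_{p_{n_0}}(y_{n,\theta}).$$
This word is uniformly recurrent, and by (6.1) it lies in $\overline{CS}$.

Let $r\in\mathcal R$ be a factor of $y_{n,\theta}$. Since $\theta$ is regular, the ray through $M_n[r]$ tends to the ray through $\omega(\theta)$ as $|r|\to\infty$. By (6.2), the ray through $M_{n_0}[r]$ tends to the ray through
$$f(\theta)=\Lambda_{n_0}^{-1}\Lambda_n\omega(\theta).$$
The letter $a$ occurs in $y_{n,\theta}$ with bounded gaps. So every long factor of $x_\theta$ differs from such a word $\sigma_{p_{n_0}}(r)$ by boundedly many letters at its ends. Hence $x_\theta$ has uniform letter frequencies proportional to $f(\theta)$.

Different $\theta\in\Theta_n'$ give linearly independent vectors $f(\theta)$, so the words $x_\theta$ have different languages. By Lemma 3.3, for all but countably many $\theta\in\Theta'_n$ the vector $f(\theta)$ is proportional to a value of $\omega$.

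The values of $\omega$ lie in finitely many planes. One of these planes, say $\Omega$, therefore contains $f(\theta)$ for two different $\theta$. These two vectors span $\Lambda_{n_0}^{-1}\Pi_n$, so $\Pi_n=\Lambda_{n_0}\Omega$. Thus $\Pi_n$ takes finitely many values, and it equals a fixed plane $\Pi$ along a subsequence.

The horizontal and vertical coordinates of the edges of $S_\infty$ are limits of vectors in $\Pi$. They are linearly independent, so they span $\Pi$. Hence, for $n$ in the subsequence, one invertible matrix $h$ takes all the edge vectors of $S_n$ to those of $S_\infty$. Comparing oriented areas gives $\det h=1$.

So $S_\infty=hg_nS$, and the orbit of $S$ is closed. By (Sm), $S$ is a lattice surface. ∎

## 7. Rational billiards

Let $Q$ be a polygon whose angles are rational multiples of $\pi$. Its *billiard language* consists of the finite sequences of sides hit by billiard trajectories that avoid the corners.

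Let $\rho_s$ be the linear part of the reflection in the side $s$, and let $H$ be the finite group that these generate. The *unfolding* $S_Q$ is formed from the copies $\gamma Q$, $\gamma\in H$. The copy $\gamma Q$ is glued to $\gamma\rho_sQ$ along the side $s$, giving an edge that we denote by $[s,\gamma]$. All corners are counted in $V$.

**Corollary 7.1.** *The billiard language of $Q$ is generated by a generation system if and only if $S_Q$ is a lattice surface.*

*Proof.* The words of $\mathscr L$ for $S_Q$ are exactly the words
$$[s_1,\gamma]\,[s_2,\gamma\rho_{s_1}]\,[s_3,\gamma\rho_{s_1}\rho_{s_2}]\cdots,$$
where $s_1s_2\cdots$ is a billiard word and $\gamma\in H$. So a system for $\mathscr L$ gives one for the billiard language: add a new root with the substitution $[s,\gamma]\mapsto s$.

Conversely, take a system for the billiard language. Form a new system whose vertices are the pairs $(q,\chi)$, where $\chi$ is a map $\mathscr A_q\to H$, extended multiplicatively to words. The alphabet at $(q,\chi)$ is $\mathscr A_q\times H$.

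An arrow $\beta$ from $q$ to $q'$ gives an arrow from $(q,\chi)$ to $(q',\chi\circ\sigma_\beta)$. If $\sigma_\beta(b)=b_1b_2b_3\cdots$, its substitution is
$$(b,\gamma)\mapsto(b_1,\gamma)\,(b_2,\gamma\chi(b_1))\,(b_3,\gamma\chi(b_1b_2))\cdots .$$
The seeds are the pairs $(b,\gamma)$ with $b$ a seed. Add a new root, joined to the vertex $(q_0,\,s\mapsto\rho_s)$ by the substitution $(s,\gamma)\mapsto[s,\gamma]$. The new system generates $\mathscr L$. Now apply Theorem 2.4. ∎

Our arguments do not apply to polygons with irrational angles. We do not know whether the billiard language of such a polygon can be generated by a generation system.
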